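# Measuring well-quasi-ordered data types with nested powersets

Claude

*Autonomous unpublished manuscript*

## Abstract

The maximal order type, the height and the width are three ordinals that measure a well-quasi-order (wqo). For the finitary powerset $\mathsf{P_f}(A)$, none of them is determined by the three invariants of $A$.

We give an exact formula for the height of $\mathsf{P_f}(A)$ that holds for every wqo $A$. It rests on a new rank, attached to an ideal of $A$ together with one of its upper bounds.

We then prove that all three invariants are computable for every wqo built from finite posets and $\mathbb N$ by disjoint and lexicographic sums, Cartesian products, finite words, finite multisets and finitary powersets, nested in any way. The algorithm replaces the three ordinals by a finite object, the *skeleton*, which is compositional for all these operations.

## 1. Introduction

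Well-quasi-orders supply the termination arguments behind many algorithms in logic and verification, notably those for well-structured transition systems (Finkel and Schnoebelen, 2001). The size of a wqo is expressed by three ordinals: its maximal order type $\mathbf o$ (de Jongh and Parikh, 1977), its height $\mathbf h$, and its width $\mathbf w$ (Kříž and Thomas, 1990). For a finite poset, these count the elements, a longest chain and a largest antichain. Length function theorems turn such ordinals into complexity bounds (Figueira et al., 2011; Schmitz, 2019).

The wqos met in applications are data types, assembled from finite sets and $\mathbb N$ by a few constructors. One would like to calculate their invariants from their descriptions. De Jongh and Parikh (1977) did so for the maximal order type of sums and products, Schmidt (1979) for words and trees, and Weiermann (2009) for multisets. Vialard (2023) found the width of multisets. Džamonja et al. (2020) survey the subject.

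Two constructors resist this approach. The width of $A\times B$ is not a function of the invariants of $A$ and $B$ (Vialard, 2024). No invariant of $\mathsf{P_f}(A)$ is a function of those of $A$ (Abriola et al., 2023).

Some exact values for powersets are known. Altman and Weiermann (2019) found the maximal order types of the lattices of finite downsets and of all downsets of $\mathbb N^d$. Abriola et al. (2023) compute all three invariants for *elementary* wqos, whose leaves are multiplicatively indecomposable ordinals $\ge\omega^\omega$. That family contains neither $\mathbb N$ nor any finite poset, and it excludes lexicographic sums. Their computation of heights uses a *weakened maximal order type*, which is defined on expressions rather than on orders. They ask whether this notion makes sense for arbitrary wqos, and how far the computable family can be extended.

**Contributions.** We address both questions. A *flag* of $A$ is an ideal together with an upper bound. Section 3 assigns an ordinal rank to each flag. A sequence of flags is *triangular* if no flag's upper bound dominates a later flag's ideal.

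**Theorem 1.1.** *For every wqo $A$, the height of $\mathsf{P_f}(A)$ is the maximum of $\omega^{r_1}+\dots+\omega^{r_k}$, where $r_1,\dots,r_k$ are the ranks of a finite triangular sequence of flags of $A+1$.*

This yields an intrinsic weakened maximal order type. It is functional on all wqos for disjoint sums, products, words, multisets and trees (Corollary 4.6).

Our main result concerns the grammar
$$E::=1\;\Big|\;\sum_{p\in P}E_p\;\Big|\;E\times E\;\Big|\;E^{<\omega}\;\Big|\;\mathsf M(E)\;\Big|\;\mathsf{P_f}(E),\tag{G}$$
where the sum is lexicographic along a non-empty finite poset $P$. It includes all non-empty finite posets, the sums $\sqcup$ and $+$, and $\mathbb N=1^{<\omega}$.

**Theorem 1.2.** *There is an algorithm that, given an expression $E$ of* (G)*, computes the Cantor normal forms of $\mathbf o(E)$, $\mathbf h(E)$ and $\mathbf w(E)$.*

The method also accepts finite trees as a constructor. As further leaves, it accepts all elementary wqos other than ordinals and disjoint sums (Section 6.5). It does not accept arbitrary ordinals as leaves.

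**Related techniques.** The rank of flags is modelled on the Cantor–Bendixson analysis of the space of ideals (see, e.g., Pouzet and Sauer, 2006). Goubault-Larrecq and Laboureix (2021) study ranks in lattices of closed sets. The extra difficulty here is that finitely generated downsets need not be closed under intersection.

The use of ideals to bound heights of powersets comes from Abriola et al. (2023). Our lower bounds on widths adapt the transferable orders of Džamonja et al. (2020) and the quasi-incomparable families of Vialard (2024). Altman and Weiermann (2019) use a similar layering for downsets of $\mathbb N^d$.

**Outline of the article.** Section 2 fixes notation and lists the results we quote. Section 3 proves Theorem 1.1, and Section 4 develops lower bounds for ranks. Section 5 defines skeletons and reads the invariants from them. Section 6 computes skeletons and proves Theorem 1.2.

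## 2. Basics

**Well-quasi-orderings.** We identify a wqo with its quotient partial order, and we apply constructors to non-empty wqos unless stated otherwise. An element $z$ *bounds* a set $X$ if $X\subseteq{\downarrow}z$. An *ideal* is a non-empty directed downset. It is *principal* if it has a greatest element.

In a wqo, the downsets are well-founded under inclusion, and each is a finite union of ideals. An ideal contained in a finite union of downsets is contained in one of them.

A *tail* of a directed set $C$ is a set $C\cap{\uparrow}y$ with $y\in C$. If no element of a finite set $Y$ bounds $C$, then some tail of $C$ is disjoint from ${\downarrow}Y$.

We write $A\hookrightarrow B$ if there is a *reflection*, that is, a map $f$ such that $f(x)\le f(y)$ implies $x\le y$. A monotone reflection is an *embedding*.

**Classical operations on wqos.** In $\sum_{p\in P}A_p$, each summand keeps its order, and $A_p$ lies entirely below $A_q$ when $p<q$. Products are ordered componentwise.

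We write $A^{<\omega}$, $\mathsf M(A)$ and $\mathsf T(A)$ for finite words, finite multisets and finite ordered trees over $A$. They carry the subword, multiset and homeomorphic embedding orders, and each includes the empty object. Concatenating with a fixed word, or adding a fixed multiset, is an embedding.

The finitary powerset $\mathsf{P_f}(A)$ consists of the finite subsets of $A$, with $S\le S'$ iff $S\subseteq{\downarrow}S'$. Its ideals are the sets $\mathsf{P_f}(D)$ for downsets $D$ of $A$. The ideals of a product are the products of ideals.

**Ordinal arithmetic.** The natural sum and product are $\oplus$ and $\otimes$. Every ordinal below $\alpha\oplus\beta$ is at most $\sigma\oplus\beta$ for some $\sigma<\alpha$, or at most $\alpha\oplus\tau$ for some $\tau<\beta$.

For $\alpha\ge1$, the ordinal $-1+\alpha$ is $\alpha-1$ if $\alpha$ is finite, and $\alpha$ otherwise. We have $2^{\omega\cdot\alpha}=\omega^\alpha$, and we count $1$ as a power of $\omega$. Put
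$$\alpha\boxplus\beta=\sup\{\sigma\oplus\tau+1:\sigma<\alpha,\ \tau<\beta\}.$$
If $\alpha'+\omega^a$ and $\beta'+\omega^b$ display the last terms of the Cantor normal forms of $\alpha$ and $\beta$, then $\alpha\boxplus\beta=(\alpha'\oplus\beta')+\omega^{\max(a,b)}$.

**Ordinal invariants.** The ordinals $\mathbf o(A)$, $\mathbf h(A)$ and $\mathbf w(A)$ are the ranks of the trees of bad sequences, strictly decreasing sequences and antichain sequences of $A$. Thus $\mathbf w\le\mathbf o$. A finite union of subtrees with a common root has the largest of their ranks. We quote the following facts.

**Fact 2.1** (see Džamonja et al., 2020).

1. If $A\hookrightarrow B$, then $\mathbf o(A)\le\mathbf o(B)$, $\mathbf w(A)\le\mathbf w(B)$ and $\mathsf{P_f}(A)\hookrightarrow\mathsf{P_f}(B)$.
2. For subsets $X,Y$ of a wqo, $\mathbf o(X\cup Y)\le\mathbf o(X)\oplus\mathbf o(Y)$, and likewise for $\mathbf w$.
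3. $\mathbf o(A)$ is the largest type of a linearisation of $A$. Also $\mathbf o(A+B)=\mathbf o(A)+\mathbf o(B)$ and $\mathbf o(A\times B)=\mathbf o(A)\otimes\mathbf o(B)$. Hence $\mathbf o(\mathsf{P_f}(X\cup Y))\le\mathbf o(\mathsf{P_f}(X))\otimes\mathbf o(\mathsf{P_f}(Y))$.
4. If $\mathbf o(A)=\omega^{\omega^\alpha}>\mathbf h(A)$, then $\mathbf w(A)=\mathbf o(A)$ (Kříž and Thomas, 1990).
5. $\mathbf h(A\times B)=\mathbf h(A)\boxplus\mathbf h(B)$. The height of $\sum_{p\in P}A_p$, for finite $P$, is the largest $\mathbf h(A_{p_1})+\dots+\mathbf h(A_{p_k})$ with $p_1<\dots<p_k$. The height of $A^{<\omega}$, $\mathsf M(A)$ and $\mathsf T(A)$ is the least infinite power of $\omega$ that is at least $\mathbf h(A)$.

**Fact 2.2** (Abriola et al., 2023). We have $\mathbf o(\mathsf{P_f}(A))\le2^{\mathbf o(A)}$ and $\mathbf h(\mathsf{P_f}(A))\le\mathbf o(A)+1$. If $\mathbf w(A)$ is infinite, then $\mathbf w(\mathsf{P_f}(A))\ge2^{\mathbf w(A)}$. If $\mathbf w(A)$ is an infinite power of $\omega$, then $\mathbf w(A\times B)\ge\mathbf w(A)\cdot\mathbf o(B)$.

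**Fact 2.3.** For $1\le d<\omega$, we have $\mathbf w(\mathbb N^d)=\omega^{d-1}$ (Vialard, 2024) and $\mathbf o(\mathsf{P_f}(\mathbb N^d))=\omega^{\omega^{d-1}}$ (Altman and Weiermann, 2019). For infinite ordinals $a,b$, we have $\mathbf w(\omega^a\times\omega^b)=\omega^{a\oplus b}$ (Abraham, 1987).

**Fact 2.4** (Schmidt, 1979; Weiermann, 2009; Džamonja et al., 2020; Vialard, 2023). Consider $A^{<\omega}$ with $\mathbf o(A)\ge2$, or $\mathsf M(A)$ with $A$ infinite, or $\mathsf T(A)$. In each case $\mathbf w=\mathbf o=\omega^d$ for an infinite ordinal $d$ that depends only on $\mathbf o(A)$. If $\mathbf o(A)<\varepsilon_0$, then $d=\omega^{-1+\mathbf o(A)}$ for words and $d=\mathbf o(A)$ for multisets.

## 3. Height of $\mathsf{P_f}(A)$

Throughout this section $A$ is an arbitrary wqo. We write $\|S\|$ for the rank of $S$ in the well-founded order $\mathsf{P_f}(A)$, so that $\mathbf h(\mathsf{P_f}(A))=\sup_S(\|S\|+1)$.

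### 3.1 Flags and their ranks

**Definition 3.1.** A *pair* $(I,K)$ consists of an ideal $I$ and a downset $K\supseteq I$. A *flag* is a pair of the form $(I,{\downarrow}z)$. We write it $(I,z)$ and call $z$ its *top*.

An *approximant* of $(I,K)$ *beyond* $y\in I$ is a flag $(I',z')$ such that $y\in I'\subseteq I$, $z'\in K$, and $z'$ does not bound $I$. The *rank* of a pair is
$$r(I,K)=\min_{y\in I}\ \sup\{r(I',z')+1:(I',z')\text{ is an approximant beyond }y\}.$$

The approximants of a flag have strictly smaller tops, so the recursion is well-founded. The rank is $0$ exactly when $I$ is principal, since otherwise $({\downarrow}y,y)$ is an approximant beyond $y$.

**Lemma 3.2.** *For every pair $(I,K)$ there is $y\in I$ with the following property. Every flag $(I',z')$ with $y\in I'\subseteq I$ and $z'\in K$ has rank at most $r(I,K)$, and the inequality is strict if $z'$ does not bound $I$.*

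*Proof.* Take $y$ attaining the minimum. The strict inequality holds by definition. For the other, every approximant of $(I',z')$ beyond $y$ is an approximant of $(I,K)$ beyond $y$. ∎

A sequence of flags $(I_1,z_1),\dots,(I_k,z_k)$ is *triangular* if $z_i$ does not bound $I_j$ for $i<j$. Its *value* is $\sum_i\omega^{r(I_i,z_i)}$. It is *under* $S$ if all its tops lie in ${\downarrow}S$. It is *reduced* if its ranks are non-increasing. Deleting absorbed terms reduces a sequence without changing its value.

We often use the following observation. Suppose that a pair has approximants of some kind beyond every element of its ideal. Then it has arbitrarily long triangular sequences of them beyond every element. Indeed, choose each one beyond an element that lies below none of the previous tops.

**Lemma 3.3.** *If $(I,z)$ is a flag and $I\not\subseteq{\downarrow}S$, then $\|S\cup\{z\}\|\ge\|S\|+\omega^{r(I,z)}$.*

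*Proof.* We use induction on $z$. Since $z\notin{\downarrow}S$, the claim holds for rank $0$. Otherwise let $\sigma<r(I,z)$ and $y\in I\setminus{\downarrow}S$. Take a triangular sequence of $n$ approximants beyond $y$ of rank at least $\sigma$. Adding their tops to $S$ one at a time gives $\|S\cup\{z\}\|\ge\|S\|+\omega^\sigma\cdot n$. Take the supremum over $\sigma$ and $n$. ∎

### 3.2 Optimal sequences

The main point is that an optimal finite sequence exists. We prove this in a relative form, which Section 6.4 will need. For $W\subseteq A$, a *$W$-flag* is a flag $(I,z)$ such that $I\cap W$ is cofinal in $I$.

**Proposition 3.4.** *The values of the triangular sequences of $W$-flags under $S$ have a maximum, denoted $\operatorname{val}_W(S)$.*

*Proof.* Suppose that their supremum $\lambda$ is not attained. Write $\lambda=\mu+\omega^e$, where $\omega^e$ is the last term of its Cantor normal form. Then $e\ge1$.

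Call a set of $W$-flags under $S$ *large* if the values of its triangular sequences have supremum at least $\omega^e$. The value of a reduced sequence is the natural sum of its terms. Hence, if a finite union is large, so is one of its members.

A reduced sequence of value at least $\mu$ consists of a prefix of value $\mu$ and a suffix. The flags occurring in these suffixes form a large set. Consider the sets of tops of the triangular sequences of $W$-flags under $S$ of value $\mu$. Since $\mathsf{P_f}(A)$ is a wqo, finitely many of them are minimal. For one of these, say $T$, the set $\mathcal F$ of $W$-flags $(I',z')$ under $S$ with $I'\not\subseteq{\downarrow}T$ is therefore large.

Choose $z\in S$ and a minimal downset $I\subseteq{\downarrow}z$ such that
$$\mathcal F_I=\{(I',z')\in\mathcal F:I'\subseteq I,\ z'\le z\}$$
is large. By minimality, $I$ is not a union of finitely many smaller downsets, so it is an ideal. For each $y\in I$, the set $\mathcal F_{I\setminus{\uparrow}y}$ is not large. Hence the flags of $\mathcal F_I$ whose ideal contains $y$ form a large set. In particular $(I,z)$ is a $W$-flag and $I\not\subseteq{\downarrow}T$.

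Take $y$ as in Lemma 3.2 for $(I,z)$. Consider a triangular sequence from $\mathcal F_I$ whose ideals all contain $y$. No top before the last bounds $I$. So the last rank is at most $r(I,z)$ and all earlier ranks are smaller. The value is thus at most $\omega^{r(I,z)}$, and largeness gives $r(I,z)\ge e$.

Appending $(I,z)$ to a sequence of value $\mu$ with tops $T$ gives value at least $\lambda$. This is a contradiction. ∎

**Theorem 3.5.** *For every $S\in\mathsf{P_f}(A)$, we have $\|S\|=\operatorname{val}_A(S)$.*

*Proof.* Repeated use of Lemma 3.3 gives $\|S\|\ge\operatorname{val}_A(S)$.

Conversely, let $S'<S$ and choose $z\in S\setminus{\downarrow}S'$. Appending $({\downarrow}z,z)$ to an optimal sequence under $S'$ shows that $\operatorname{val}_A(S)>\operatorname{val}_A(S')$. By induction, $\operatorname{val}_A(S)\ge\|S\|$. ∎

Since $\mathsf{P_f}(A+1)\cong\mathsf{P_f}(A)+1$, the height of $\mathsf{P_f}(A)$ is the rank of the greatest element of $\mathsf{P_f}(A+1)$. This proves Theorem 1.1.

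**Example 3.6.** Let $A$ be $\omega$ with two incomparable elements $a,b$ above it. The flags $(\omega,a)$ and $(\omega,b)$ both have rank $1$, but a triangular sequence contains at most one of them. In $A+1$, with greatest element $\top$, the sequence $(\omega,a),({\downarrow}b,b),({\downarrow}\top,\top)$ is optimal. So $\mathbf h(\mathsf{P_f}(A))=\omega+2$.

### 3.3 Cartesian products

**Proposition 3.7.** *In $A\times B$, we have $r(I\times J,(z,t))=r(I,z)\oplus r(J,t)$.*

*Proof.* We use induction on $(z,t)$. Take $y\in I$ and $y'\in J$ as in Lemma 3.2. In an approximant $(I'\times J',(z',t'))$ beyond $(y,y')$, either $z'$ does not bound $I$ or $t'$ does not bound $J$. Its rank is therefore below $r(I,z)\oplus r(J,t)$.

Conversely, let $\sigma<r(I,z)$. Beyond any element there is an approximant $(I'\times J,(z',t))$ of rank at least $\sigma\oplus r(J,t)$. The same holds with the factors exchanged. ∎

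Define the *degree* $\delta(A)$ as the supremum of $r(I,z)+1$ over all flags of $A$. By Theorem 3.5, it is the least $\delta$ with $\mathbf h(\mathsf{P_f}(A))\le\omega^\delta$.

## 4. Lower Bounds for Ranks

Ranks alone do not control a second application of $\mathsf{P_f}$. We therefore introduce a stronger form of lower bound, which passes through every constructor.

### 4.1 Wide pairs

**Definition 4.1.** A *staircase* is a triangular sequence $(I_i,z_i)_i$ in which no element of any $I_j$ bounds any $I_i$.

Every pair is *$0$-wide*. For $\alpha\ge1$, a pair $(I,K)$ is *$\alpha$-wide* if $I$ is not principal and, for all $1\le\sigma<\alpha$, $y\in I$ and $n<\omega$, there is a staircase of $n$ approximants beyond $y$ that are all $\sigma$-wide.

**Lemma 4.2.**

1. *An $\alpha$-wide pair is $\sigma$-wide for all $\sigma\le\alpha$. If $\alpha$ is a limit, a pair that is $\sigma$-wide for all $\sigma<\alpha$ is $\alpha$-wide.*
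2. *An $\alpha$-wide pair has $\sigma$-wide approximants beyond every element, for all $\sigma<\alpha$. Its rank is at least $\alpha$.*
3. *Suppose that every $y\in I$ belongs to the ideal of an $\alpha$-wide pair $(I',K')$ with $I'\subseteq I$ and $K'\subseteq K$. Then $(I,K)$ is $\alpha$-wide.*
4. *If $f$ is an embedding and $(I,K)$ is $\alpha$-wide, then so is $({\downarrow}f(I),{\downarrow}f(K))$.*

*Proof.* Item 1 follows from the definition, and item 2 by induction on $\alpha$. In item 3, approximants of $(I',K')$ are approximants of $(I,K)$. Moreover, if $I={\downarrow}y$, then $I'=I$ is principal, so $\alpha=0$. Item 4 follows by induction, since $z$ bounds $I$ iff $f(z)$ bounds $f(I)$. ∎

### 4.2 Products and powersets

**Lemma 4.3.** *Let $(J,t)$ be a $\tau$-wide flag.*

1. *Let $(I,K)$ be $\alpha$-wide, $\sigma<\alpha$ and $\sigma\oplus\tau\ge1$. Beyond any element there are arbitrarily long sequences of $\sigma$-wide approximants $(I_i,z_i)$ such that the flags $(I_i\times J,(z_i,t))$ form a staircase.*
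2. *If $(I,z)$ is $\alpha$-wide, then $(I\times J,(z,t))$ is $(\alpha\oplus\tau)$-wide.*
3. *If $r(I,z)\ge\alpha$ and $J$ is not principal, then $(I\times J,(z,t))$ is $\alpha$-wide.*

*Proof.* If the $(I_i,z_i)$ form a staircase, so do their products with $(J,t)$. If $J$ is not principal, it suffices that the $(I_i,z_i)$ be triangular.

For item 1, use the first remark when $\sigma\ge1$, and the second when $\sigma=0$. Item 2 follows by induction on $\alpha\oplus\tau$, applying item 1 in either factor. Item 3 follows by induction on $\alpha$ from the second remark. ∎

The tops of the flags before the last are the only ones involved in triangularity. We may therefore allow the last member of a triangular sequence to be a pair.

**Lemma 4.4.** *Let $(I_1,K_1),\dots,(I_k,K_k)$ be triangular, with $k\ge1$, and let $(I_i,K_i)$ be $\alpha_i$-wide with $\alpha_i\ge1$. Let $B$ be finite, and put*
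$$D={\downarrow}B\cup\bigcup_iI_i,\qquad K={\downarrow}B\cup\bigcup_iK_i.$$
*If no element of $D$ bounds any $I_i$, then $(\mathsf{P_f}(D),\mathsf{P_f}(K))$ is $\alpha$-wide, where $\alpha=\sum_i\omega^{-1+\alpha_i}$.*

*Proof.* The hypothesis implies that $D$ is not finitely generated. So $\mathsf{P_f}(D)$ is not principal, which settles the case $\alpha=1$. We continue by induction on $\alpha$.

Let $\beta$ be the sum of the first $k-1$ terms of $\alpha$, and let $Z$ be the set of the first $k-1$ tops. Fix a finite $F\subseteq D$. No element of $B\cup F\cup Z$ bounds $I_k$.

*Case $\alpha_k=1$.* Here $\alpha=\beta+1$, and we may assume $k\ge2$. Choose $y_1,\dots,y_n\in I_k$ with
$$y_j\notin{\downarrow}(B\cup F\cup Z\cup\{y_1,\dots,y_{j-1}\}).$$
Apply the induction hypothesis to the first $k-1$ flags and the finite set $B\cup F\cup\{y_j\}$. This gives a $\beta$-wide flag $G_j$ of $\mathsf{P_f}(A)$. Its top does not dominate $I_k$, so it is an approximant beyond $F$.

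The sequence $G_1,\dots,G_n$ is triangular by the choice of the $y_j$. It is a staircase, because each of its ideals contains $\mathsf{P_f}(I_1)$, which no finite subset of $D$ bounds. Hence the pair is $(\beta+1)$-wide.

*Case $\alpha_k\ge2$.* Choose $y\in I_k\setminus{\downarrow}(B\cup F\cup Z)$ and $1\le\sigma<\alpha_k$. Replace $(I_k,K_k)$ by a staircase of $n$ approximants beyond $y$ that are $\sigma$-wide, and replace $B$ by $B\cup F$.

The new ideals contain $y$. So they are not bounded by elements of $B\cup F\cup Z$, nor by elements of $I_1,\dots,I_{k-1}$. The hypotheses therefore hold again. By induction and Lemma 4.2(3), the original pair is $(\beta+\omega^{-1+\sigma}\cdot n)$-wide. These ordinals are cofinal in the limit ordinal $\alpha$. ∎

### 4.3 Words, multisets and trees

**Proposition 4.5.** *Let $A$ be any wqo, and let $X$ be $A^{<\omega}$, $\mathsf M(A)$ or $\mathsf T(A)$. Let $\theta$ be the least power of $\omega$ with $\theta\ge\delta(A)$. Then every flag of $X$ has rank below $\theta$, and $(X,X)$ is $\theta$-wide.*

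*Proof.* We begin with the upper bound. Fix $u\in X$. Only finitely many unlabelled shapes occur below $u$.

For a shape $s$ with $k$ positions and a finite $S\subseteq{\downarrow}u$, let $S_s\subseteq A^k$ be the set of labellings of $s$ that lie in ${\downarrow}S$. This downset is finitely generated, with one generator for each embedding of $s$ into the shape of a member of $S$. The map $S\mapsto(S_s)_s$ is strictly monotone. Hence $\|\{u\}\|\le\bigoplus_s\|\{u\}_s\|$.

By Proposition 3.7, all flags of $A^k$ have rank below $\theta$. Theorem 3.5 then gives $\|\{u\}\|<\omega^\theta$. By Lemma 3.3, every flag with top $u$ has rank below $\theta$.

For the lower bound we may assume $\theta>1$, since $X$ is a non-principal ideal. We treat words and multisets together, writing both multiplicatively. Let $(I,z)$ be a flag of $A$ of rank $\tau\ge1$.

*Claim.* Let $j\ge1$, and let $(J,t)$ be a flag of rank at least $\sigma$ with $J\subseteq I$ and $t\le z$. Then $G=({\downarrow}(I^jJ),z^jt)$ is $(\tau\cdot(j-1)+\sigma)$-wide.

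We use lexicographic induction on $(j,\sigma)$. Suppose that $\sigma\ge1$, and let $\sigma'<\sigma$. Take a triangular sequence of approximants $(J_l,t_l)$ of $(J,t)$ of rank at least $\sigma'$. The flags $G_l=({\downarrow}(I^jJ_l),z^jt_l)$ are $(\tau\cdot(j-1)+\sigma')$-wide by induction.

If $y\not\le t_l$, then $y^{j+1}\not\le z^jt_l$. So the $G_l$ are approximants of $G$ and form a triangular sequence. They can be taken beyond any given element. Every element of their ideals lies below some $y^{j+1}$ with $y\in I$. As $I$ is not principal, such an element bounds none of these ideals. So the $G_l$ form a staircase, as required.

Suppose that $\sigma=0$. There is nothing to prove if $j=1$. If $j\ge2$, the flag $({\downarrow}(I^{j-1}I),z^j)$ is $\tau\cdot(j-1)$-wide by induction. Apply the embeddings $x\mapsto xy$ for $y\in J$, and then Lemma 4.2(3). This proves the claim.

Multiplying by an arbitrary $u\in X$ and using Lemma 4.2 shows that $(X,X)$ is $\tau\cdot n$-wide for all $n$. These ordinals, as $(I,z)$ varies, are cofinal in $\theta$.

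For trees, fix $a\in A$ and a non-empty tree $u$. The map $x_1\cdots x_n\mapsto a(u,x_1,\dots,x_n)$ sends words to trees above $u$. It is an embedding, because no such tree embeds into a child of the root of another. Lemma 4.2 concludes the proof. ∎

**Corollary 4.6.** *For all wqos $A$ and $B$,*
$$\delta(A\sqcup B)=\max(\delta(A),\delta(B)),\qquad\delta(A\times B)=\delta(A)\boxplus\delta(B).$$
*With $X$ and $\theta$ as above, $\delta(X)=\theta$ and $\mathbf h(\mathsf{P_f}(X))=\omega^\theta$.*

*Proof.* The first equation is immediate, and the second is Proposition 3.7. Proposition 4.5 gives $\delta(X)=\theta$. It also shows that the flag $(X,\top)$ of $X+1$ has rank at least $\theta$, so Theorem 1.1 gives the height. ∎

For elementary $E$, Abriola et al. show that $\mathbf h(\mathsf{P_f}(E))$ equals their weakened maximal order type and is a power of $\omega$. Thus $\omega^{\delta(A)}$ extends their invariant to all wqos.

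## 5. Measuring a Wqo from Its Skeleton

### 5.1 Cells and skeletons

**Definition 5.1.** A *cell decomposition* of $A$ is a finite partition into non-empty directed sets, called *cells*. Singleton cells are called *points*. We require the following.

- **(C1)** If some element of $C$ is below some element of $C'$, then $C\subseteq{\downarrow}C'$. We then write $C\le C'$. This relation is a partial order.
- **(C2)** If some element of $C'$ bounds $C$, then every element of $C'$ does. We then write $C\ll C'$.
- **(C3)** Every cell $C'$ has a point $P\ll C'$. If $C\ll C'$, there is a point $P$ with $C\ll P\ll C'$.

Note that $C_1\le C\ll C'\le C_2$ implies $C_1\ll C_2$. We have $C\ll C$ iff $C$ is a point, iff ${\downarrow}C$ is principal. If $C$ or $C'$ is a point, then $C\le C'$ iff $C\ll C'$.

For each ideal $I$, there is exactly one cell $C$ such that $I\cap C$ is cofinal in $I$. We say that $I$ is *generic* in $C$. Every ideal contained in $I$ that meets $C$ is then generic in $C$ as well.

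Let $\Delta_d=\{x\in\mathbb N^d:x_1\ge\dots\ge x_d\}$. A cell $C$ has *dimension* $d$ if

- $d$ is finite and $\Delta_d\hookrightarrow C\hookrightarrow\mathbb N^d$, or
- $d$ is infinite and $\mathbf w(C)=\mathbf o(C)=\omega^d$.

The cells of dimension $0$ are the points. The *weight* $e(C)$ is $1$ for a point and $\omega^{-1+d}$ otherwise.

**Definition 5.2.** A *skeleton* of $A$ is a cell decomposition together with ordinals $d(C)$ for each cell and $\rho(C,C')$ for each $C\le C'$. Put
$$\bar\rho(C,C')=\max\{\rho(C,P)+1:P\text{ is a point and }C\ll P\ll C'\},$$
where $\max\emptyset=0$. We require the following.

- **(S1)** $C$ has dimension $d(C)$.
- **(S2)** The pair $({\downarrow}C,{\downarrow}C')$ is $\rho(C,C')$-wide, and $\rho(C,C')=0$ iff $C$ is a point.
- **(S3)** If $(I,z)$ is a flag with $I$ generic in $C$ and $z\in C'$, then $r(I,z)<\max(\rho(C,C'),\bar\rho(C,C'))$.

The algorithm stores only the names of the cells, the relations $\le$ and $\ll$, and the tables $d$ and $\rho$.

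### 5.2 Maximal order type and width

**Lemma 5.3.** *Let $C$ be a cell of dimension $d\ge1$ and weight $e$. Let $y\in C$ and $T=C\cap{\uparrow}y$.*

1. $\mathbf o(C)=\mathbf o(T)=\omega^d$ *and* $\mathbf o(C\setminus T)<\omega^d$.
2. $\mathbf w(C)=\mathbf w(T)=e$. *If $d\ge2$, then* $\mathbf w(C\setminus T)<e$.
3. $\mathbf o(\mathsf{P_f}(T))=\omega^e$. *If $d\ge2$, then also* $\mathbf w(\mathsf{P_f}(T))=\omega^e$.

*Proof.* Suppose that $d$ is finite. Then $\mathbb N^d$ is a union of $d!$ copies of $\Delta_d$. The ordinals $\omega^d$ and $\omega^{d-1}$ are closed under $\oplus$, and $\omega^{\omega^{d-1}}$ is closed under $\otimes$. So Facts 2.1 and 2.3 give
$$\mathbf o(C)=\omega^d,\qquad\mathbf w(C)=e,\qquad\mathbf o(\mathsf{P_f}(C))=\omega^e.$$
If $d=1$, then $C\cong\omega$ and the lemma is clear. Assume from now on that $d\ge2$, finite or infinite.

We have $\mathbf o(C\setminus T)<\mathbf o(C)$ by the definition of $\mathbf o$. For infinite $d$ this also gives $\mathbf w(C\setminus T)<e$. For finite $d$, the set $C\setminus T$ reflects into some $\mathbb N^d\setminus{\uparrow}v$. That is a finite union of copies of $\mathbb N^{d-1}$, so its width is below $e$. Items 1 and 2 now follow from Fact 2.1(2).

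Fact 2.2 gives $\mathbf o(\mathsf{P_f}(T))\le\omega^e$. For infinite $d$, it also gives $\mathbf w(\mathsf{P_f}(T))\ge2^e=\omega^e$.

For finite $d$, Fact 2.2 gives $\mathbf o(\mathsf{P_f}(C\setminus T))<\omega^e$. Hence $\mathbf o(\mathsf{P_f}(T))=\omega^e$ by Fact 2.1(3). Since $\mathbf h(\mathsf{P_f}(T))\le\omega^d+1<\omega^e$, Fact 2.1(4) gives the width. ∎

A set $\mathcal X$ of cells is *free* if no two distinct members are related by $\ll$. A cell $C\in\mathcal X$ is *essential* in $\mathcal X$ if no $C'\ge C$ in $\mathcal X$ has larger dimension. Let $\operatorname{ess}\mathcal X$ be the set of essential cells.

List these by non-increasing dimension, breaking ties by a linear extension of $\le$. The resulting *standard list* $C_1,\dots,C_k$ satisfies $C_j\not\le C_i$ for $i<j$.

**Proposition 5.4.** *Let $\mathcal X$ be a set of cells of a skeleton of $A$, with union $X$. Then*
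$$\mathbf o(X)=\bigoplus_{C\in\operatorname{ess}\mathcal X}\omega^{d(C)},\qquad\text{and, if $\mathcal X$ is free,}\qquad\mathbf w(X)=\bigoplus_{C\in\operatorname{ess}\mathcal X}e(C).$$
*Moreover, $\mathbf w(A)$ is the largest width of the union of a free set of cells.*

*Proof.* For the lower bounds, use the standard list. The lexicographic sum $C_1+\dots+C_k$ reflects into $X$, which gives the bound on $\mathbf o$.

For $\mathbf w$, play antichains in $C_k,C_{k-1},\dots,C_1$ in this order. On entering $C_i$, restrict to a tail that avoids the downward closure of the elements already played. Such a tail exists because $\mathcal X$ is free. It has width $e(C_i)$, and none of its elements is above an element already played. Hence $\mathbf w(X)\ge e(C_1)+\dots+e(C_k)$.

For the upper bounds we use induction on $|\mathcal X|$. Let $d$ be the largest dimension, attained by $m$ cells. If $d=0$, all cells are essential and Fact 2.1(2) suffices. The same holds for the width if $d=1$, since a point is incomparable with the other cells of a free set.

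Otherwise let $X_1$ be the union of the cells of $\mathcal X$ that lie below one of these $m$ cells. Every $x\in X_1$ is below some $y$ in a cell of dimension $d$. By Lemma 5.3 and Fact 2.1(2),
$$\mathbf o(X_1\setminus{\uparrow}x)<\omega^d\cdot m,$$
and, if $d\ge2$, also $\mathbf w(X_1\setminus{\uparrow}x)<\omega^{-1+d}\cdot m$. So $\mathbf o(X_1)\le\omega^d\cdot m$ and, if $d\ge2$, $\mathbf w(X_1)\le\omega^{-1+d}\cdot m$.

The essential cells of $\mathcal X$ are these $m$ cells and the essential cells of the remaining set. The induction hypothesis and Fact 2.1(2) finish the bounds.

Finally, the cells met by an antichain form a free set. So the antichain tree of $A$ is a finite union of antichain trees of free sets. ∎

### 5.3 Height

A *path* is a sequence $(C_1,C_1'),\dots,(C_k,C_k')$ of pairs of cells with $C_i\le C_i'$, such that for $i<j$ the cell $C_i'$ is a point and $C_j\not\le C_i'$. It is *closed* if every $C_i'$ is a point. The cells $C_i$ are distinct, so there are finitely many paths. The pairs $({\downarrow}C_i,{\downarrow}C_i')$ form a triangular sequence.

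**Lemma 5.5.** *Let $(I_i,z_i)_{i\le k}$ be a triangular sequence with ranks $r_i$. Suppose that $I_i$ is generic in $C_i$ and $z_i\in C_i''$. Then there is a path $(C_i,C_i')_{i\le j}$, with $j\le k$, such that $C_i'\le C_i''$ and $\rho(C_i,C_i')\ge r_i$ for all $i\le j$. Moreover, either $j=k$ and the path is closed, or $\rho(C_j,C_j')>r_j$.*

*Proof.* For $i=1,2,\dots$, choose as $C_i'$ a point with $C_i\ll C_i'\ll C_i''$ and $\rho(C_i,C_i')\ge r_i$, as long as one exists. If none exists at index $j$, put $C_j'=C_j''$ and stop. Then $\rho(C_j,C_j')>r_j$ by (S3).

Each chosen point $C_i'$ lies below $z_i$. It therefore does not bound $I_l\subseteq{\downarrow}C_l$ for $l>i$. ∎

**Proposition 5.6.** *Given a skeleton of $A+1$, the height of $\mathsf{P_f}(A)$ is the maximum of $\sum_i\omega^{\rho(C_i,C_i')}$ over its closed paths.*

*Proof.* By (S2) and Theorem 1.1, each such sum is at most the height.

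Conversely, apply Lemma 5.5 to an optimal reduced sequence. Suppose that $\rho(C_j,C_j')>r_j$. Replace the last pair of the path by the flag $({\downarrow}C_j,\top)$, whose rank exceeds $r_j$ by (S2). Since the $r_i$ are non-increasing, this gives a triangular sequence of larger value, which is impossible. So the path is closed and has length $k$, and its sum is at least the height. ∎

## 6. An Algebra of Skeletons

The one-element order has a skeleton with a single point and $d=\rho=0$. We now treat each constructor.

### 6.1 Lexicographic sums

**Proposition 6.1.** *A skeleton of $\sum_{p\in P}A_p$ can be computed from skeletons of the $A_p$.*

*Proof.* Keep all cells and their data. If $p<q$, $C\subseteq A_p$ and $C'\subseteq A_q$, then $C\ll C'$, and we set
$$\rho(C,C')=\max\{\rho(C,C''):C\le C''\subseteq A_p\}.$$
Conditions (C1)–(C3) and (S1) are immediate. Condition (S2) follows from Lemma 4.2(3,4).

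For (S3), let $(I,z)$ be a flag with $I$ generic in $C\subseteq A_p$. Approximants beyond an element of $I\cap C$ are generic in $C$ and have their tops in $A_p$. If $z\in A_p$, the rank is thus the same as in $A_p$.

Otherwise $z$ lies in a cell $C'\subseteq A_q$ with $p<q$. The top of such an approximant lies in a cell $C''\subseteq A_p$ and does not bound $C$. So $\bar\rho(C,C'')=0$, and the approximant has rank below $\rho(C,C'')$. Therefore $r(I,z)\le\rho(C,C')$.

By (C3), there is a point $Q\ll C'$ in $A_q$. We have $C\ll Q$ and $\rho(C,Q)=\rho(C,C')$. Hence $r(I,z)<\bar\rho(C,C')$. ∎

### 6.2 Cartesian products

**Proposition 6.2.** *A skeleton of $A\times B$ can be computed from skeletons of $A$ and $B$.*

*Proof.* The cells are the products $C\times D$, with $\le$ and $\ll$ taken componentwise. Conditions (C1)–(C3) are immediate.

Set $d(C\times D)=d(C)\oplus d(D)$. We check (S1) in three cases.

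- If both dimensions are finite, use $\Delta_{a+b}\subseteq\Delta_a\times\Delta_b$.
- If exactly one is infinite, use the product bound of Fact 2.2 and Fact 2.1(3).
- If both are infinite, use $\omega^{d(C)}\times\omega^{d(D)}\hookrightarrow C\times D$, together with Facts 2.3 and 2.1(3).

Write $a,\bar a$ for $\rho(C,C'),\bar\rho(C,C')$, and write $b,\bar b$ for $\rho(D,D'),\bar\rho(D,D')$. Set
$$\rho(C\times D,C'\times D')=\max(a\boxplus b,\ a\boxplus\bar b,\ \bar a\boxplus b).$$
This is $0$ exactly when $C$ and $D$ are both points.

For (S2), by symmetry it suffices to find staircases of $(\sigma\oplus\tau)$-wide approximants beyond any $(y,y')$, where $\sigma<a$, $\tau<\max(b,\bar b)$ and $\sigma\oplus\tau\ge1$.

There is a $\tau$-wide flag $(J,t)$ with $y'\in J\subseteq{\downarrow}D$ and $t\in{\downarrow}D'$. If $\tau<b$, take an approximant of $({\downarrow}D,{\downarrow}D')$. Otherwise take ${\downarrow}D$ with a point witnessing $\bar b$ as its top. Now apply Lemma 4.3(1,2).

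For (S3), Proposition 3.7 writes the rank of a flag as $\sigma\oplus\tau$, with $\sigma<\max(a,\bar a)$ and $\tau<\max(b,\bar b)$. If $\sigma<a$ or $\tau<b$, this is below $\rho(C\times D,C'\times D')$.

Otherwise there are points with $C\ll P\ll C'$ and $D\ll Q\ll D'$ such that $\sigma\le\rho(C,P)$ and $\tau\le\rho(D,Q)$. Since $\bar\rho(C,P)>\rho(C,P)$ and $\bar\rho(D,Q)>\rho(D,Q)$, our formula gives
$$\sigma\oplus\tau\le\rho(C,P)\oplus\rho(D,Q)\le\rho(C\times D,P\times Q)<\bar\rho(C\times D,C'\times D').\qquad∎$$

### 6.3 Words, multisets and trees

**Proposition 6.3.** *For every wqo $A$, each of $A^{<\omega}$, $\mathsf M(A)$ and $\mathsf T(A)$ has a skeleton determined by $\mathbf o(A)$ and $\delta(A)$.*

*Proof.* Use two cells: the empty object, and the set $C$ of all other objects. Put $\rho(C,C)=\theta$, as in Proposition 4.5. That proposition gives (S2) and (S3).

Fact 2.4 gives the dimension of $C$, except in two cases. For words over a single letter, $C\cong\omega$. For multisets over a poset with $k<\omega$ elements, $\Delta_k\cong\mathsf M(k)\hookrightarrow\mathsf M(A)\hookrightarrow\mathbb N^k$, where $k$ also denotes a $k$-element chain. Translating $\Delta_k$ by $(1,\dots,1)$ avoids the empty multiset. So $d(C)=k$. ∎

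### 6.4 Finitary powersets

Fix a skeleton of $A$. For a downset $U$ of its poset of cells, let $[U]$ be the set of all $S\in\mathsf{P_f}(A)$ such that the cells meeting $S$ generate $U$.

Each $[U]$ is non-empty and closed under unions, and ${\downarrow}[U]=\mathsf{P_f}(\bigcup U)$. So (C1) holds, with $[U]\le[V]$ iff $U\subseteq V$.

A set $S\in[V]$ bounds $[U]$ iff every cell of $U$ is bounded by an element of $S$. So (C2) holds, with
$$[U]\ll[V]\iff\text{every }C\in U\text{ satisfies }C\ll C'\text{ for some }C'\in V.$$

Let $V^\circ$ be the downset generated by the points of $V$. Then $[V^\circ]$ is a point and $[V^\circ]\ll[V]$. By (C3) for $A$, if $[U]\ll[V]$, then $[U]\ll[V^\circ]$. This proves (C3).

Call $C\in U$ *visible* if there is no $C'\in U$ with $C\ll C'$. The set $\operatorname{vis}U$ of visible cells is free and contains no points. It is empty exactly when $[U]$ is a point. No element of $\bigcup U$ bounds a visible cell. Every other cell of $U$ is bounded by an element of each $S\in[U]$.

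**Theorem 6.4.** *The cells $[U]$ form a skeleton of $\mathsf{P_f}(A)$ with*
$$d([U])=\bigoplus_{C\in\operatorname{ess}(\operatorname{vis}U)}e(C),\qquad\rho([U],[V])=\max\sum_i\omega^{-1+\rho(C_i,C_i')}.$$
*The maximum ranges over all paths with $C_i\in\operatorname{vis}U$ and $C_i'\in V$.*

The proof of (S1) uses the following variant of the argument for transferable orders.

**Lemma 6.5.** *Let $T$ be a tail of a cell $C$ of dimension at least $1$. Let $X\subseteq A$ be a possibly empty set, no element of which bounds $C$ or lies below an element of $C$. Then*
$$\mathbf o(\mathsf{P_f}(T\cup X))\ge\omega^{e(C)}\cdot\mathbf o(\mathsf{P_f}(X)).$$
*If $d(C)\ge2$, the same lower bound holds for $\mathbf w(\mathsf{P_f}(T\cup X))$.*

*Proof.* Follow a bad sequence $X_1,X_2,\dots$ of $\mathsf{P_f}(X)$. On reaching $X_i$, choose a tail $T_i\subseteq T$ that avoids ${\downarrow}X_i$ and the downward closures of all sets played so far. Then play sets $X_i\cup Y$, where $Y$ runs through a bad sequence of non-empty finite subsets of $T_i$. For the width, let $Y$ run through an antichain instead.

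Sets played at the same stage compare as their parts $Y$ do. For stages $i<j$, we have $X_i\cup Y\not\le X_j\cup Y'$, because $X_i\not\le X_j$ and no element of $X_i$ is below an element of $Y'$. We also have $X_j\cup Y'\not\le X_i\cup Y$, by the choice of $T_j$.

By Lemma 5.3, each stage offers a tree of rank $\omega^{e(C)}$. Induction on $\gamma$ shows that a position at which the sequence $(X_i)$ has rank $\gamma$ has rank at least $\omega^{e(C)}\cdot\gamma$. ∎

*Proof of Theorem 6.4.* Let $W$ be the union of the visible cells of $U$.

**Condition (S1).** Put $d=d([U])$. The map $S\mapsto S\cap W$ is a reflection from $[U]$ to $\mathsf{P_f}(W)$. Proposition 5.4 gives $\mathbf o(W)=\omega\cdot d$. So $\mathbf o([U])\le\omega^d$ by Fact 2.2.

Let $C_1,\dots,C_k$ be the standard list of $\operatorname{vis}U$, and fix $F\in[U]$.

Suppose that $d$ is infinite, so that $d(C_1)\ge2$. Choose tails $T_i\subseteq C_i$ that avoid ${\downarrow}F$. Then $Y\mapsto F\cup Y$ embeds $\mathsf{P_f}(T_1\cup\dots\cup T_k)$ into $[U]$. Apply Lemma 6.5 to $T_k,\dots,T_1$ in turn, using its width bound at the last step. This gives
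$$\mathbf w([U])\ge\omega^{e(C_1)}\cdots\omega^{e(C_k)}=\omega^d.$$

Suppose that $d$ is finite. Then all visible cells are essential and isomorphic to $\omega$, and $d=k$. Hence $[U]\hookrightarrow\prod_i\mathsf{P_f}(C_i)\cong\mathbb N^k$.

For $i=k,\dots,1$, choose $c_i(0)<c_i(1)<\cdots$ in $C_i\setminus{\downarrow}F$ such that $c_i(n)\not\le c_j(m)$ whenever $j>i$ and $m<n$. Send $x\in\Delta_k$ to $F\cup\{c_1(x_1),\dots,c_k(x_k)\}$.

If $c_i(x_i)\le c_j(x_j')$ with $x'\in\Delta_k$, then $j\ge i$ and $x_i\le x_j'\le x_i'$. So this map is a reflection from $\Delta_k$ to $[U]$.

**Condition (S2).** If $[U]$ is a point, only the empty path is available. Otherwise any visible cell $C$ gives the path $(C,C)$. So $\rho([U],[V])=0$ exactly for points.

Take a non-empty optimal path. For every finite $B\subseteq\bigcup U$, apply Lemma 4.4 to $B$ and the pairs $({\downarrow}C_i,{\downarrow}C_i')$. Its hypothesis holds because the $C_i$ are visible. Lemma 4.2(3) now gives (S2).

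**Condition (S3).** We first prove that every flag $(\mathsf{P_f}(D),S)$ with ideal generic in $[U]$ satisfies
$$\omega\cdot r(\mathsf{P_f}(D),S)\le\operatorname{val}_W(S).\tag{1}$$
We use induction on $S$. Choose $F\in[U]$ with $F\subseteq D$ that contains the generators of the principal maximal ideals of $D$. Let $(\mathsf{P_f}(D'),S')$ be an approximant beyond $F$. Its ideal is generic in $[U]$.

Some maximal ideal $I$ of $D$ is not contained in ${\downarrow}S'$. Since $F\subseteq{\downarrow}S'$, the ideal $I$ is not principal, and it is generic in a visible cell. Some $z\in S$ bounds $I$. So $(I,z)$ is a $W$-flag of rank at least $1$.

Append it to an optimal sequence under $S'$, which exists by Proposition 3.4. This gives
$$\operatorname{val}_W(S)\ge\operatorname{val}_W(S')+\omega\ge\omega\cdot\bigl(r(\mathsf{P_f}(D'),S')+1\bigr).$$
Taking the supremum over the approximants proves (1).

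Now let $S\in[V]$ and $R=r(\mathsf{P_f}(D),S)$. Take an optimal reduced sequence of $W$-flags under $S$, and delete its flags of rank $0$. Let $r_1\ge\dots\ge r_k\ge1$ be the remaining ranks. By (1),
$$R\le\sum_{i\le k}\omega^{-1+r_i}.$$
The ideals of these flags are generic in visible cells, and their tops lie in cells of $V$. So Lemma 5.5 yields a path that is allowed in the definition of $\rho([U],[V])$. There are three cases.

- Suppose that $\rho(C_j,C_j')>r_j$. Since the $r_i$ are non-increasing, the sum along the path exceeds $\sum_{i\le k}\omega^{-1+r_i}$. Hence $R<\rho([U],[V])$.
- Suppose that the path is closed of length $k$, and that $[U]\not\ll[V]$. Some $C\in U$ is bounded by no element of $\bigcup V$. It is visible, so we can append $(C,C)$ to the path. Again $R<\rho([U],[V])$.
- Suppose that the path is closed of length $k$, and that $[U]\ll[V]$. Its points lie in $V^\circ$, and $[U]\ll[V^\circ]\ll[V]$. Hence $R\le\rho([U],[V^\circ])<\bar\rho([U],[V])$.

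This proves (S3). ∎

### 6.5 Larger leaves

Proposition 6.3 allows words, multisets and trees over *any* wqo to serve as leaves. We can also use the elementary wqos of Abriola et al. (2023). These are generated from multiplicatively indecomposable ordinals $\ge\omega^\omega$ by $\sqcup$, $\times$, words, multisets and $\mathsf{P_f}$.

In their normal form, no argument of $\times$, $\mathsf M$ or $\mathsf{P_f}$ is a disjoint sum, and no argument of $\mathsf{P_f}$ is an ordinal. Abriola et al. prove that if a normal form $E$ is neither an ordinal nor a disjoint sum, then $\mathbf w(E)=\mathbf o(E)=\omega^d$ with $d$ infinite.

**Proposition 6.6.** *Every such $E$ has a two-cell skeleton, determined by $\mathbf o(E)$ and $\delta(E)$.*

*Proof.* A normal form that is not a disjoint sum is directed, with a least element $\bot$ and no greatest element. We prove by induction that $\theta=\delta(E)$ is an infinite power of $\omega$, that $r(E,E)\ge\theta$, and that $(E,E)$ is $\theta$-wide unless $E$ is an ordinal. In the non-ordinal case, the cells $\{\bot\}$ and $C=E\setminus\{\bot\}$ then form a skeleton with $\rho(C,C)=\theta$.

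An ordinal leaf has the form $\omega^\theta$, where $\theta$ is an infinite power of $\omega$. Its degree is $\theta$. For $\gamma=y+\omega^\sigma$, the flag $(\{\xi:\xi<\gamma\},\gamma)$ has rank at least $\sigma$, by induction on $\sigma$. So $r(E,E)\ge\theta$.

Words and multisets are covered by Proposition 4.5. For $\mathsf{P_f}(E_1)$, Theorem 6.4 gives two points and one further cell, whose value of $\rho$ is $\omega^{\delta(E_1)}$.

For a product, $\theta$ is the larger degree of the factors, by Corollary 4.6. Let $\sigma<\theta$. Beyond any element, choose a flag of rank at least $\sigma$ in the factor of degree $\theta$, and a flag with a non-principal ideal in the other factor. Their product is $\sigma$-wide by Lemma 4.3(3). Lemma 4.2 concludes the proof. ∎

### 6.6 Summary

*Proof of Theorem 1.2.* We compute a skeleton and the three invariants for each subexpression, working upwards.

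Propositions 6.1–6.3 and Theorem 6.4 give the skeletons. For words and multisets over $A$, the required inputs are $\mathbf o(A)$ and $\delta(A)$. The latter is read from $\mathbf h(\mathsf{P_f}(A))$, which is obtained from the skeleton of $A+1$. Table 1 then gives the invariants.

Every maximum ranges over an explicit finite set. Every ordinal is below $\varepsilon_0$, and the operations used are computable on Cantor normal forms. ∎

| Invariant | Rule | Source |
|---|---|---|
| $\mathbf o(E)$ | natural sum of $\omega^{d(C)}$ over the essential cells | Prop. 5.4 |
| $\mathbf w(E)$ | maximum over free sets of the natural sum of their essential weights | Prop. 5.4 |
| $\mathbf h(\mathsf{P_f}(E))$ | maximum of $\sum_i\omega^{\rho(C_i,C_i')}$ over closed paths of $E+1$ | Prop. 5.6 |
| $\mathbf h$, other constructors | from the heights of the arguments | Fact 2.1(5) |

*Table 1. Reading the invariants from a skeleton.*

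The same procedure handles trees and the leaves of Section 6.5. It then needs the invariants of those leaves, and the functions of Fact 2.4 beyond $\varepsilon_0$.

**Example 6.7.** The order $\mathsf{P_f}((\omega+1)^d)$ is the lattice of all downsets of $\mathbb N^d$. Let $U$ contain every cell of $(\omega+1)^d$ except its greatest point. For $1\le j\le d$, there are $\binom dj$ essential visible cells of dimension $j$. The only essential cells of the powerset are $[U]$ and its greatest point. So
$$\mathbf o=\omega^{\gamma}+1,\qquad\gamma=\bigoplus_{j=1}^d\omega^{j-1}\cdot\binom dj,$$
which agrees with Altman and Weiermann (2019).

**Example 6.8.** Let $A$ be the order of Example 3.6, and let $E=\mathsf{P_f}(A\times(\omega+1))$. The rules give
$$\mathbf o(E)=\omega^{\omega+3}+\omega\cdot2+1,\qquad\mathbf w(E)=\omega^{\omega+3}+2,\qquad\mathbf h(E)=\omega^2+\omega+1.$$

Abriola et al. report an inconclusive attempt to describe $\mathbf o(\mathsf{P_f}(A))$ with the help of $\mathbf w(A)$. For data types, the width determines the leading exponent up to a finite error.

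**Corollary 6.9.** *Let $A$ have a skeleton, and let $\omega^\gamma\le\mathbf o(\mathsf{P_f}(A))<\omega^{\gamma+1}$. Then $\mathbf w(A)=\gamma+n$ for some $n<\omega$.*

*Proof.* By Proposition 5.4 and Theorem 6.4,
$$\gamma=\max_Ud([U])=\max_U\mathbf w\Bigl(\bigcup\operatorname{vis}U\Bigr)\le\mathbf w(A).$$
Conversely, take a free set of cells whose union has width $\mathbf w(A)$. Its cells other than points are visible in the downset they generate, so their union has width at most $\gamma$. The points add only a finite amount. ∎

## 7. Conclusion

The height of a finitary powerset is always attained by a finite sequence of flags. For data types, a finite skeleton suffices to carry this information, together with the maximal order type and the width, through any number of constructors. Three questions remain open here.

**Arbitrary ordinals.** Theorem 1.1 covers every wqo, but our algorithm does not accept the chain $\omega^2$ as a leaf. In $\omega^2+1$, the flag $(\omega^2,\top)$ has rank $2$ and is not $2$-wide. A calculus for all ordinals, or for lexicographic products, would have to record the gap between rank and wideness.

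**Infinite powersets.** The lattice of all downsets of $\mathbb N^d$ lies in our grammar. We do not know whether every data type has an ideal completion that admits a skeleton. A positive answer would extend the calculus to the full powerset.

**Complexity.** Each application of $\mathsf{P_f}$ can increase the number of cells exponentially. It would be useful to know the exact cost of computing the invariants at a fixed nesting depth.
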